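# Response of critical Boolean networks to perturbations of arbitrary size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the probability that a critical random Boolean network with $N$ nodes and two inputs per node returns to its attractor after $h$ nodes are flipped. We prove that its ensemble average is of order one for $h\le N^{1/3}$ and equals $N^{1/6+o(1)}h^{-1/2}$ for $N^{1/3}\le h\le 3N/4$. The average therefore follows a power law, with no stretched-exponential plateau. Rare networks carry this average: in a typical network the return probability is smaller than every power of $N$ once $h\ge N^{1/3+\delta}$. We also show that the mean weight of the largest basin of attraction is $N^{-1/3+o(1)}$.

## I. Introduction

Random Boolean networks (RBNs) were introduced as models of gene regulation [1]. Under parallel update every trajectory ends on a periodic orbit, called an attractor. The weight $\omega_A$ of an attractor $A$ is the fraction of states that lead to it. If attractors represent the possible behaviours of a cell, one wants to know how large a disturbance they survive.

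Fretter and Drossel [2] measured this by the probability $P_{ret}(h)$ of returning to an attractor after $h$ random nodes are flipped. For critical networks they argued that $P_{ret}$ falls to a plateau at $h\sim N^{1/3}$. Treating all basins as equally large, they estimated its height as $2^{-bN^{1/3}}$.

Much is known about the structure of these networks. Most nodes belong to a frozen core [3]. About $N^{2/3}$ nodes are nonfrozen, and about $N^{1/3}$ determine the attractor [4,5]. The distribution of the number of nonfrozen nodes was derived in [6].

Less is known about basins. Simulations at criticality indicate that the moments of the weights vanish as powers of $N$ [7] and that the basin entropy grows with $N$ [8]. Exact results exist for one input per node [9,10]. Ref. [10] notes that extending its description to other critical networks is open. A difficulty with two inputs is that the frozen core sends signals into the loops for up to about $N^{1/3}$ time steps. The justifications [12,13] of the annealed approximation [11] cover only fixed or logarithmic times.

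Here we obtain the exponents of the mean curve for the critical two-input model. Each node $v$ independently chooses two inputs, uniformly and with replacement, and one of the 16 Boolean functions $f_v$, uniformly. We call these choices the *data* of $v$.

Let $H$ be a uniform set of $h$ nodes, and let $x\oplus H$ be the state $x$ with these nodes flipped. For a given network we define two quantities:

- $P_-(h)$ is the minimum, over attractor states $x$, of the probability that $x\oplus H$ returns to the attractor of $x$.
- $P_+(h)$ is the maximum, over attractor states $x$ and attractors $A$, of the probability that $x\oplus H$ leads to $A$.

Thus $P_-\le P_{ret}\le P_+$, however the attractor states are weighted.

Our main result is that there is a constant $c>0$ such that, for every $\varepsilon>0$, all large $N$ and all $1\le h\le 3N/4$,

$$
c\,\min\Big\{1,\frac{N^{1/6}}{\sqrt h}\Big\}\le\langle P_-(h)\rangle\le\langle P_+(h)\rangle\le N^{\varepsilon}\min\Big\{1,\frac{N^{1/6}}{\sqrt h}\Big\}. \tag{1}
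$$

Typical networks behave differently. For fixed $\delta,a>0$ and $N^{1/3+\delta}\le h\le3N/4$ we prove

$$
\Pr\big(P_+(h)>N^{-a}\big)\to0 . \tag{2}
$$

For the basin weights we obtain, for every $k\ge2$,

$$
cN^{-1/3}\le\Big\langle\sum_A\omega_A^k\Big\rangle\le\big\langle\max_A\omega_A\big\rangle\le N^{-1/3+o(1)} . \tag{3}
$$

Section II treats single loops and collections of loops. Section III applies these results to critical RBNs and proves (1). Section IV proves (2) and (3), and Section V discusses the findings.

Throughout, $c$ and $C$ are positive constants, $\varepsilon$ is small and fixed, $p=h/N$, and $m=\lceil\ln^2N\rceil$. A probability is *negligible* if it is smaller than every power of $1/N$.

## II. Simple networks

### A. Driven loops

Consider a loop of $\lambda$ nodes inside a larger network. Each node has two inputs: its predecessor on the loop, called its *parent*, and a *side input*. Each side input has a rest value, which it takes on all attractors. While the side input is at rest, the node copies or inverts its parent. A node with function XOR or XNOR is a *parity node*.

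We view the loop state as $\lambda$ bits that advance by one node per step. Between times $t$ and $t+1$, a bit *reads* the time-$t$ value of the side input of the node it enters.

Suppose all side inputs are at rest from time $T$ on. The loop then evolves by a permutation of its states whose $2\lambda$-th power is the identity. A given attractor can therefore be reached only if the loop state at time $T$ lies in a given set of at most $2\lambda$ states.

Now let the trajectory depend on independent fair coins. Suppose that at time $T$ at least $m/2$ bits are nonconstant functions of pairwise disjoint sets of at most $K'$ coins. These bits are independent, and each takes either value with probability at least $2^{-K'}$. The probability of reaching a given attractor is then at most

$$
2\lambda\,(1-2^{-K'})^{m/2}, \tag{4}
$$

which is negligible for fixed $K'$.

We will use the following criterion for a bit to be nonconstant:

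- Its initial value is fixed.
- Each of its readings is either fixed or a nonconstant function of a set of coins, and these sets are disjoint.
- It makes a nonconstant reading at a parity node, and all later fixed readings have the rest value.

To see that this suffices, fix the earlier coins, and choose the later coins so that all later readings are at rest. The final value is then a bijective function of the reading at the parity node.

### B. Collections of loops

Take $n\le N^{2/3+\varepsilon}$ nodes. Independently, each has no parent with probability $\theta\le n/N$, and otherwise chooses a uniform parent among the $n$ nodes. Let $J$ be the number of loops with length in a set $\mathcal I\subset[1,\sqrt n]$, and put $G=\sum_{\lambda\in\mathcal I}1/\lambda$. We show that for $0<\eta<1$ and large $N$,

$$
\langle\eta^J\rangle\le N^{2\varepsilon}e^{-(1-\eta)G}. \tag{5}
$$

The case $n=0$ is trivial. Otherwise let $\Lambda$ be the number of nodes on loops. If $i$ given nodes form loops, Cayley's forest formula shows that the other nodes form none with probability $\theta+(1-\theta)i/n$. Hence

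$$
\Pr(\Lambda=i)=\frac{n!\,(1-\theta)^i}{(n-i)!\,n^i}\Big(\theta+(1-\theta)\frac in\Big)\le\Big(\frac nN+\frac in\Big)e^{-i(i-1)/2n}.
$$

Values above $L=\sqrt n\ln N$ have negligible probability.

Given $\Lambda=i$, the loops form a uniform permutation. The mean of $\eta^J$ is then the coefficient of $x^i$ in $\exp(\sum_\lambda\eta_\lambda x^\lambda/\lambda)$, where $\eta_\lambda=\eta$ on $\mathcal I$ and $\eta_\lambda=1$ elsewhere. The coefficients with $i\le L$ sum to at most

$$
\exp\Big(\sum_{\lambda\le L}\eta_\lambda/\lambda\Big)\le eL\,e^{-(1-\eta)G}.
$$

Multiplying by $n/N+L/n$ gives (5).

## III. Critical random Boolean networks

### A. The frozen core

We use vectors with entries $0$, $1$ and $*$. A vector *determines* a node if $f_v$ is constant when the starred arguments are varied independently. Call a node *fresh* if its data are independent of the vector. If a fraction $y$ of the entries are stars, a fresh node is undetermined with probability

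$$
g(y)=y(1-y)+\tfrac78y^2=y-y^2/8 . \tag{6}
$$

Let $B$ be a set of *held* nodes, and let $z^B(0)$ consist of stars. In $z^B(t+1)$, each node outside $B$ that is determined by $z^B(t)$ receives its value, and all other nodes keep a star.

The starred set $W^B(t)$ decreases with $t$, increases with $B$, and does not depend on the data of $B$. We denote the limits by $z^B$ and $U^B$, and the starred fractions by $w^B(t)$ and $u^B$. The superscript is omitted when $B$ is empty or understood.

For $B=\emptyset$, the complement $S$ of $U$ is the frozen core. Every trajectory agrees with $z$ outside $W(t)$ from time $t$ on. For any $B$, a state that agrees with $z^B$ outside $U^B$ continues to do so.

**The nonfrozen nodes.** The event that $(U^B,z^B)$ has a prescribed value $(U',z')$ is the intersection of two conditions:

- Holding $U'$ produces $z'$. This concerns only the data outside $U'$.
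- Every node of $U'\setminus B$ is undetermined by $z'$.

Given $z^B$ and the data outside $U^B$, the nodes of $U^B$ are therefore independent, and those of $B$ are fresh.

A node of $U^B\setminus B$ is *double*, with both inputs in $U^B$, with probability $\theta=7u/(8-u)\le u$. Otherwise it is *single*. A single node has a uniform parent in $U^B$ and a uniform side input outside $U^B$, and it is a parity node with probability $1/4$. These three choices are independent.

For $B=\emptyset$, the loops of single nodes are thus driven loops as in Section II A, distributed as in Section II B. The word "loop" will refer to these.

**Their number.** Following [5,6], we replace the stars of determined nodes one at a time, using nodes of $B$ only when no others are available. The outcome does not depend on the order.

Given the past, a node that is undetermined with $i$ stars remains so with $i-1$ stars with probability $g(\frac{i-1}N)/g(\frac iN)$, independently of the other nodes. As in bootstrap percolation [14], we can therefore use independent uniform variables $V_v\in[0,1]$, with $v$ undetermined at stage $i$ exactly when $V_v\le g(i/N)$. Let $X(i)$ count these nodes, and let $X_B(i)$ count those outside $B$. Then, jointly,

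$$
|U|=\max\{i:X(i)\ge i\},\qquad |U^B|=\max\{i:X_B(i)+|B|\ge i\}. \tag{7}
$$

Fix $n\le N^{2/3}$, and condition on the set counted by $X(n)$ being a given set of $n$ nodes. Then $Y(k)=X(n+k)-n$ counts the $N-n$ remaining independent variables that lie below a threshold. By (6), its mean satisfies

$$
k\Big(1-\frac{k+4n}{8N}\Big)\le\mu_k\le k\Big(1-\frac k{8N}\Big).
$$

If $k\ge k_1$ and $k_1^2\ge32bN$, then $Y(k)\ge k-b$ implies $Y(k)/\mu_k\ge1+k_1/16N$. The ratio $Y(k)/\mu_k$ is a martingale in decreasing $k$. Doob's inequality for its exponential and the binomial Chernoff bound give

$$
\Pr\big(Y(k)\ge k-b\text{ for some }k\ge k_1\big)\le e^{-ck_1^3/N^2}. \tag{8}
$$

For $n=0$ and $b=|B|$, this bounds $\Pr(|U^B|\ge k_1)$ without conditioning.

We next recover, up to constants, the law found in [6]:

$$
c\le N^{1/3}\sqrt{n+1}\;\Pr(|U|=n)\le C\qquad(n\le N^{2/3}). \tag{9}
$$

The binomial probability $\Pr(X(n)=n)$ is of order $(n+1)^{-1/2}$. It remains to show that the event "$Y(k)<k$ for all $k\ge1$" has probability of order $N^{-1/3}$.

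We use two classical results. Harris's inequality [15] says that increasing events of independent variables are positively correlated. The ballot theorem [16] says that, for exchangeable nonnegative integer increments, $Y(k)<k$ holds for all $1\le k\le k_1$ with probability $\langle(1-Y(k_1)/k_1)_+\rangle$.

For the upper bound, take $k_1=\lfloor N^{2/3}\rfloor$ and lower the thresholds so that $\mu_k=k(1-N^{-1/3})$. The ballot theorem gives at most $N^{-1/3}+k_1^{-1/2}$.

For the lower bound, take $k_1=\lceil CN^{2/3}\rceil$ and raise the thresholds so that $\mu_k=k$. The condition for $k\le k_1$ then has probability at least $ck_1^{-1/2}$. By (8), the condition for $k\ge k_1$ has probability at least $1/2$. Both events are increasing in the $V_v$, so Harris's inequality completes the proof of (9).

### B. Networks that return

We now prove the lower bound in (1). Suppose that every directed cycle in $U$ consists of single nodes that lie outside $H$ and have side inputs outside $U^H$.

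These side inputs never leave their rest values, so the cycles evolve identically from $x$ and from $x\oplus H$. The core freezes again, and the acyclic remainder of $U$ follows the cycles and the core. The two trajectories therefore merge, for every attractor state $x$.

Put $h_*=\max(h,N^{1/3})$ and $k_1=\lceil C_0\sqrt{h_*N}\rceil$. Condition on $|U|=n\le c_0N/h_*$. For large $C_0$, Eq. (8) with $b=h$ and Harris's inequality show that $|U^H\setminus U|\le k_1$ with conditional probability at least $3/4$.

Since $U^H=U^{H\cup U}$, this set depends only on $H$, $U$ and the data outside $U$. Given these, the expected number of directed cycles in $U$ with one marked node is at most

$$
\sum_{\lambda\ge1}\frac{n!}{(n-\lambda)!}\Big(\frac{1+\theta}n\Big)^\lambda\le C\sqrt n ,
$$

because $\theta\sqrt n\le1$. Restricting the marked node multiplies this bound by a small factor:

- at most $2n/N$ if it must be double;
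- at most $2k_1/N$ if it must have a side input in $U^H$;
- $|H\cap U|/n$, which has mean $h/N$, if it must lie in $H$.

The conditional probability that our supposition fails is therefore at most

$$
\tfrac14+C\sqrt n\,(2n+2k_1+h)/N .
$$

This is at most $1/2$ when $c_0$ is small. By (9),

$$
\langle P_-(h)\rangle\ge\tfrac12\Pr(|U|\le c_0N/h_*)\ge cN^{-1/3}\sqrt{N/h_*},
$$

which is the lower bound in (1).

### C. Spreading of a perturbation

For the upper bound we must show that the perturbation really changes the loops. We generate $H$ from a random ordering of the nodes. With $h'=\min(h,N-h)\ge h/3$, the first $2h'$ nodes form $h'$ pairs, and a fair coin selects one node from each pair. The next $h-h'$ nodes are added to $H$.

We leave the first $r$ coins *free*, and fix the other coins and the ordering. Let $Z$ be the union of the free pairs and $\rho=2r/N$. We consider times up to $T$, where

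$$
T\le N^{1/3-\varepsilon/2},\qquad\rho T=O(1).
$$

**Labels.** Fix $K=2^I$. At each time every node carries a label, which is $0$, $1$, a nonempty set of at most $K$ free coins, $\sharp$, or $?$. The labels $0$ and $1$ are *constant*. Sets and $\sharp$ are *live*.

The nodes of $U^B$ have the label $?$ at all times. Initially, a node of the free pair $\kappa$ has the label $?$ if the pair meets $U^B$, and $\{\kappa\}$ otherwise. Every other node outside $U^B$ starts with its value in $z^B$, flipped if it belongs to $H$.

Outside $U^B$, the new label is given by the first of the following rules that applies:

1. If the inputs with constant labels determine the node, the label is the resulting constant.
2. If an input has the label $?$, the label is $?$.
3. If only one input has a nonconstant label, that label is inherited.
4. If the two labels are disjoint sets whose union has at most $K$ elements, the label is this union.
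5. Otherwise the label is $\sharp$.

Induction on time gives three facts.

- Enlarging $B$ can change a label only into $?$.
- A node outside $W^B(t)$ has the label $z^B_v$ at time $t$.
- Take $B=\emptyset$ and start from $x\oplus H$, with $x$ any attractor state. A constant label is then the true value of the node. A set label means that the true value is a nonconstant function of the coins in that set alone.

For $B=\emptyset$, the labels do not depend on the free coins or, given $U$, on the data of $U$. Set labels never contain a coin whose pair meets $U$.

**A moment inequality.** Call a property of a node's labels *monotone* if it remains true when labels are replaced by $?$. We bound the fraction of nodes with such a property by holding a few more nodes. This is a one-sided form of the cavity idea [17].

Let $v\notin B$ and $B'\supset B\cup\{v\}$. Apply the five rules at $v$ to the time-$t$ labels of the $B'$-process. We claim that the result is either $?$ or the time-$(t+1)$ label of $v$ in the $B$-process, unless one input of $v$ lies in $U^{B'}$ and the other in $W^{B'}(t)$.

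For $v\notin U^B$ this follows from the first fact above. If $v\in U^B$, then $v$ is undetermined by $z^{B'}$, so one input lies in $U^{B'}$. Outside the exceptional case the other input carries its frozen value, and the result is $?$.

Given the $B'$-process, the nodes of $B'$ are fresh and independent. The exceptional case has probability at most $2uw(t)$. As $W(t)$ decreases, it also contains the exceptional cases at all later times.

Let $\phi^B(t+1)$ be the fraction of nodes with a monotone property at time $t+1$. The property may also involve a later time. Let $\pi^{B'}(t)$ bound the probability that a fresh node acquires it from the labels of the $B'$-process. With $\|\phi\|_j=\langle\phi^j\rangle^{1/j}$, we have

$$
\|\phi^B(t+1)\|_j\le\max_{|B'|\le|B|+j}\big\|\min\{1,\pi^{B'}(t)+2u^{B'}w^{B'}(t)\}\big\|_j+\frac{|B|+j}N. \tag{10}
$$

To prove this, let $\beta$ be the maximum on the right. The $j$-th moment of $\phi^B$ is the probability that $j$ independent uniform nodes all have the property. Suppose the sample contains $i$ distinct nodes outside $B$. Holding these nodes and using Jensen's inequality bounds the probability by $\beta^i$. Each draw lies in $B$ or repeats an earlier draw with probability at most $(|B|+j)/N$. Hence the moment is at most $[\beta+(|B|+j)/N]^j$.

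The same proof applies to the property $v\in W^B(t+1)$, with $\pi=g(w)$ and no exceptional term.

**Upper bounds.** The following estimates hold uniformly for $t\le T$, $j=N^{o(1)}$ and $|B|\le N^{1/3+o(1)}$. Iterating (10) adds at most $jT$ held nodes, so it stays in this range. We write $\zeta$ for a deterministic bound of size $N^{-1/3+o(1)}$, which may grow from line to line. Note that $\zeta T\to0$.

Equation (8) gives $\|u\|_j\le\zeta$, and the last terms of (10) sum to at most $\zeta$.

Let $\bar w(t)$ and $q(t)$ be the iterates of $g$ that start from $1$ and $\rho$. The identity $1/g(y)=1/y+1/(8-y)$ gives

$$
\frac1{1/\rho+t/7}\le q(t)\le\bar w(t)\le\frac8t,\qquad\bar w(t)-q(t)\le\frac{64}{\rho t^2}. \tag{11}
$$

By concavity, $g(w)\le(1-\bar w/4)w+\bar w^2/8$. Both coefficients are nonnegative, so (10) and the triangle inequality give $\|w(t)\|_j\le\bar w(t)+\zeta$. Hölder's inequality then gives $\sum_t\|uw(t)\|_j\le\zeta$.

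The fraction $y(t)$ of nonconstant labels has $\pi=g(y)$ and $y(0)\le\rho+u$. The same argument therefore yields

$$
\|w(t)\|_j\le\bar w(t)+\zeta,\qquad\|y(t)\|_j\le q(t)+\zeta. \tag{12}
$$

Put $\tau=1/\ln N$. By Markov's inequality at a larger order $j$, each such moment bound holds pointwise up to a factor $1+\tau$, outside an event of probability $e^{-\nu}$. Here $\nu=N^{o(1)}$ may be prescribed freely.

With $\nu=5j\ln N$, these events change a $j$-th norm by $O(N^{-2})$, even after a union bound over times and coins. We may thus use established bounds as deterministic ones in later steps. In particular $y\le2(\rho+\zeta)$ and $\prod_{t<T}(1+y(t))=O(1)$.

We need three more monotone properties.

- $d_\kappa(t)$ is the fraction of labels that are $?$ or contain the coin $\kappa$. Put $d=\max_\kappa d_\kappa$.
- $y_i(t)$, for $0\le i\le I$, is the fraction of labels that are $?$, $\sharp$, or a set of more than $2^i$ coins. Put $y_{-1}=y$.
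- $e_k(t)$, for $k\ge1$ and $t+k\le T$, counts two kinds of nodes. The first have the label $?$ at time $t$. The second have a set label at time $t$, and their label at time $t+k$ is $?$ or intersects this set.

For these we may take, respectively,

$$
\pi=d_\kappa(1+y),\qquad\pi=y_i+2yy_{i-1}+Kyd,\qquad\pi=e_k(1+y)+2Ky\,d(t+k).
$$

Indeed, if exactly one input is nonconstant at time $t$, its label is passed on with probability $1/2$. A property of fraction $\phi$ thus contributes $\phi(1-y)$. When both inputs are nonconstant, it contributes at most $2\phi y$.

A disjoint union of more than $2^i$ coins needs an input with more than $2^{i-1}$, which explains the term with $y_{i-1}$. The terms with $K$ cover the remaining case, in which one input carries a set and the other carries $?$ or one of its coins. Given the set, this has probability at most $Kd$.

Initially $d_\kappa\le2u+2/N$, and $y_i\le2u$ for $i\ge0$. Apart from a fraction $2u$, a node counted by $e_k(0)$ lies in a free pair $\kappa$ and has at time $k$ a label that is $?$ or contains $\kappa$. One application of (10), with $\pi=2d(k-1)$, bounds this fraction once $d$ is known.

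Solving the recursions in the order listed gives

$$
\|d(t)\|_j\le\zeta,\qquad\|y_i(t)\|_j\le\rho\,\frac{(4\rho t)^{i+1}}{(i+1)!}+\zeta,\qquad\|e_k(t)\|_j\le\zeta. \tag{13}
$$

**A lower bound.** Assume now that $\rho T$ is also bounded below. Let $D(t)$ be the fraction of live labels. A fresh node becomes live with probability

$$
D(1-y)+\tfrac78D^2\ge D-y^2/8-yd .
$$

Not being live is a monotone property, and $D(0)\ge\rho-2u$. Use (10) with $j=1$, together with (12), (13) and $\sum_{s<t}q(s)^2/8=\rho-q(t)$. This gives $\langle D(t)\rangle\ge q(t)-\zeta$.

Since also $\langle D^2\rangle\le(q+\zeta)^2$, we obtain $\langle(D-q)^2\rangle\le4q\zeta+\zeta^2$. For any constant $M$, Chebyshev's inequality yields

$$
\Pr\Big(\sum_{t<T}\big(q(t)-D(t)\big)_+>\frac1M\Big)\le\zeta T. \tag{14}
$$

If $T\le N^{1/7}$, this probability is even negligible. To see this, use (10) with $j=\lceil\rho^{-1}\ln^4N\rceil$, which holds at most $jT\le N^{1/3}$ nodes. Outside an event of probability $e^{-\ln^5N}$, we have $D(0)\ge\rho-\zeta$ and

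$$
y^2/8+yd+2uw\le(1+\tau)^2q^2/8+\zeta(\rho+\bar w).
$$

The quantity inside the norm in (10) is at most one, and $(1-\rho)^j\ge e^{-4\ln^4N}$. The exceptional event therefore adds less than $N^{-2}$ per step to the resulting bound. Summing gives

$$
\|1-D(t)\|_j\le1-q(t)+4\tau\rho .
$$

By Markov's inequality, $D(t)<q(t)-5\tau\rho$ has probability at most $e^{-j\tau\rho/2}$, which is negligible. Since $\tau\rho T\to0$, the claim follows.

### D. Loops that are rarely hit

We group the loops by length, $\ell\le\lambda<2\ell$, where the *scale* $\ell$ is a power of two with $2\ell\le N^{1/3-\varepsilon}$. Put $T=M\ell$, with $M$ a large constant.

For each scale we will define when it is *regular*. This will depend only on $U$, the data outside $U$, the ordering and the fixed coins.

We then show that, given all this and the parents of the single nodes, each loop at a regular scale is *sensitive* with probability at least $1-\eta$. Here $\eta\to0$ as $M\to\infty$. Sensitivity will involve only the data of the loop's own nodes, so different loops are conditionally independent. It will also imply the bound (4), once the coins whose pairs meet $U$ are fixed.

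Side inputs are uniform in $S$. At a regular scale $|S|\ge N/2$, so a set that contains a fraction $\phi$ of all nodes is hit with probability at most $2\phi$.

We begin with the scales

$$
N^\varepsilon p^{-1/2}\le\ell\le N^{-\varepsilon}/p. \tag{15}
$$

They exist only if $p\le N^{-4\varepsilon}$ and $h\ge N^{1/3+4\varepsilon}$. We leave all coins free, so that $\rho=2p$. By induction, every constant label then equals the frozen value.

Except with negligible probability, $n'=|U^Z|$ satisfies

$$
\sqrt{hN}\le n'\le9\sqrt{hN}.
$$

The upper bound is (8). For the lower bound, take $i=\lceil\sqrt{hN}\rceil$ in (7). The binomial variable $X_Z(i)$ has mean at least $i-h$, so it falls below $i-2h$ with probability at most $e^{-h^2/2i}$.

Call a pair and its two nodes *clean* if their four inputs lie outside $U^Z$. A *channel node* is a node of $U^Z\setminus Z$ whose chain of parents leads to a clean node through single nodes of $U^Z\setminus Z$.

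Clean nodes and channel nodes lie in $S$. Nodes outside $U^Z$ never leave their frozen values. A channel node at distance $t$ from its clean node therefore carries that node's coin at time $t$, and is at rest at all other times.

Form $m$ disjoint groups of $\lfloor h/m\rfloor$ pairs, and put $\Gamma=\lceil N^{1+\varepsilon/4}/\ell\rceil$. We claim that each group has at least $\Gamma$ channel nodes, except with negligible probability.

Given $U^Z$, the pairs are independently clean with probability at least $1-36\sqrt p$. Each group thus contains $k_0=\lceil h/m\rceil$ clean nodes, except with negligible probability. Starting from these, examine one node at a time and collect the single nodes that have it as parent.

After $i$ examinations the number collected is binomial, with $n'-2h$ trials and success probability $(1-\theta)i/n'$. Its mean is at least $i(1-11\sqrt p)$. The exploration ends with fewer than $\Gamma$ channel nodes only if this number equals $i-k_0$ for some $i\le2\Gamma$.

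By (15), $\Gamma\sqrt p\le2N^{-3\varepsilon/4}h=o(k_0)$. The failure probability is therefore at most $2\Gamma e^{-k_0^2/16\Gamma}$. This is negligible because $k_0^2/\Gamma\ge N^{6\varepsilon}$.

The scale is called regular if each group has at least $\Gamma$ channel nodes, $w(T)\le16/T$, and $y(t)\le2(\rho+\zeta)$ for $t\le T$. It fails to be regular with negligible probability. We retain the first $\Gamma$ channel nodes of each group.

A loop is called sensitive if three conditions hold.

1. None of its side inputs lies in $W(T)$. This fails with probability at most $64/M$.
2. For each group, some parity node of the loop has a retained channel node of that group as side input. The number of such nodes is binomial with mean at least $N^{\varepsilon/4}/4$, so this fails with negligible probability.
3. No bit that reads the coin of a retained channel node also reads a nonconstant label at another loop node before time $T$. Side inputs are independent, so the expected number of violations is at most $Cm(\lambda\Gamma/N)\,T(\rho+\zeta)$. This tends to zero.

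In a sensitive loop, $m$ different bits each depend on exactly one coin, and these coins are different. Thus (4) holds with $K'=1$.

### E. Loops that are hit many times

Now consider the scales

$$
\ell\ge N^\varepsilon/p. \tag{16}
$$

Here late signals can overwrite every bit, so we must show that these signals themselves depend on the coins. We leave $r=\lceil M^2N/2\ell\rceil\le h'$ coins free. Then $M^2/\ell\le\rho\le2M^2/\ell$ and $\rho T\le2M^3$.

We call the scale regular if, for all relevant times and lags,

$$
w\le(1+M^{-2})\bar w,\quad y\le2\rho,\quad d\le\zeta,\quad e_k\le\zeta,\quad\sum_{t<T}y_I\le\frac1M,\quad\sum_{t<T}(q-D)_+\le\frac1M .
$$

Choose the constant $I$ large enough in terms of $M$. By (12) and (13), the first five conditions then fail with negligible probability. By (14), the last fails with probability at most $\zeta\ell$, and with negligible probability if $T\le N^{1/7}$.

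Put $t_0=\lceil\ell/M\rceil$. At a regular scale, (11) gives

$$
\sum_{t=t_0}^{T-1}\big(w(t)-D(t)\big)\le\frac CM,\qquad\sum_{t=t_0}^{\ell-1}D(t)\ge\ln M-1. \tag{17}
$$

The first sum says that nearly all side inputs that have not yet frozen at late times are live.

Follow one bit of a loop up to time $T$. We call it *good* if four conditions hold.

1. It reads no label $?$ or $\sharp$. This fails with probability at most $2\sum_ty_I\le2/M$.
2. From time $t_0$ on, every side input that it reads is live or lies outside $W(t)$. By (17), this fails with probability $O(1/M)$.
3. It reads at most $M^4$ set labels. Their expected number is at most $4\rho T\le8M^3$, so this fails with probability $O(1/M)$.
4. At some time in $[t_0,\ell)$ it reads a live label at a parity node. These readings occur at different loop nodes and are independent. By (17), the failure probability is at most $\prod_t(1-D(t)/4)=O(M^{-1/4})$.

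Now follow $m$ fixed bits. By Markov's inequality, at least half of them are good with probability $1-O(M^{-1/4})$.

We also need the set labels read by these bits to be pairwise disjoint. Two readings at different loop nodes give intersecting sets with probability at most $(2y)(2Kd)\le8K\rho\zeta$. There are at most $(mT)^2$ such pairs.

Two readings at the same loop node occur at different times. They give intersecting sets with probability at most $2e_k\le2\zeta$, and there are at most $m^2T(M+1)$ such pairs. The expected number of intersections is therefore $O(m^2T\zeta)$, which tends to zero.

We call the loop sensitive if at least half of the $m$ bits are good, there is no such intersection, and no side input lies in $W(T)$. This has probability $1-O(M^{-1/4})-o(1)$. The criterion of Section II A then applies to each good bit, and (4) holds with $K'=KM^4$.

### F. The mean return probability

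For each network, choose $x$ and $A$ that attain $P_+(h)$. Whether some loop at a given scale is sensitive does not depend on the coins that are free at that scale. By (4) and a union bound over the $O(\ln N)$ scales,

$$
\langle P_+(h)\rangle\le\Pr(\text{no loop is sensitive})+\text{a negligible term}. \tag{18}
$$

Choose $M$ so that $\eta\le\varepsilon$. Let $\ell_*$ be the smallest scale in (15) or (16) that is not regular, or $N^{1/3-\varepsilon}$ if there is none. With $n=|U|$, put $t_*=\min(\ell_*,\sqrt{n+1})$.

Equations (9) and (14) give $\Pr(t_*\le t)\le CtN^{-1/3+\varepsilon}$ for all $t\ge1$. Hence

$$
\langle1/t_*\rangle\le N^{-1/3+2\varepsilon}.
$$

Condition on $U$, the data outside $U$, the ordering and all coins. By (8), we may assume $n\le N^{2/3+\varepsilon}$. Let $\mathcal I$ contain the lengths up to $\sqrt n$ that belong to scales in (15) or (16) smaller than $\ell_*$.

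Between $p^{-1/2}$ and $t_*$, these scales omit only a total factor of at most $CN^{3\varepsilon}$. Therefore

$$
G\ge\ln(t_*\sqrt p)-3\varepsilon\ln N-C .
$$

Given the parents, each of the $J$ loops with length in $\mathcal I$ independently fails to be sensitive with probability at most $\eta$. By (5) and $G\le\ln N$, the conditional probability that no loop is sensitive is at most

$$
N^{2\varepsilon}e^{-(1-\eta)G}\le\frac{CN^{6\varepsilon}}{t_*\sqrt p}.
$$

Averaging and inserting this into (18) gives

$$
\langle P_+(h)\rangle\le CN^{1/6+8\varepsilon}h^{-1/2}.
$$

Since $\varepsilon$ is arbitrary and $P_+\le1$, this completes the proof of (1).

## IV. Typical networks and basin weights

To prove (2), put $\gamma=\min(\delta/4,1/50)$ and $\varepsilon=\gamma/10$. For $h\le N^{11/12}$ we use the scales (15). For larger $h$ we use the scales between $N^{1/10}$ and $N^{1/8}$, which satisfy (16) and $T\le N^{1/7}$.

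In both cases, all chosen scales are regular except with negligible probability. The corresponding set of lengths has $G\ge\gamma\ln N$.

By (8) and (9), $N^{2/3-2\varepsilon}\le n\le N^{2/3+\varepsilon}$ with probability tending to one. For such $n$, Eq. (5) with $\eta=1/2$ gives

$$
\Pr(J<G/4)\le2^{G/4}N^{2\varepsilon}e^{-G/2}\to0 .
$$

The event $\mathcal J=\{J\ge G/4\}$ depends only on $U$ and the parents. The argument leading to (18) therefore gives

$$
\langle P_+(h)\,\mathbf 1_{\mathcal J}\rangle\le\eta^{G/4}+\text{a negligible term}. \tag{19}
$$

Increasing $M$ makes $\eta$ arbitrarily small without changing $\mathcal J$. The left side of (19) is thus negligible, and Markov's inequality proves (2).

Finally, we turn to the basin weights. A uniform state can be written as $x\oplus H$, where $x$ is a fixed attractor state and $|H|$ is binomial. Hence

$$
\max_A\omega_A\le\sum_h2^{-N}\binom NhP_+(h).
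$$

The terms outside $N/4\le h\le3N/4$ are negligible, so (1) gives the upper bound in (3). If $U$ is empty there is only one attractor. By (9) this has probability at least $cN^{-1/3}$, which gives the lower bound.

The event $\mathcal J$ can be taken to be the same for all $h$ in this range. Equation (19) then shows that, for every $a$, all basins have weight below $N^{-a}$ with probability tending to one.

## V. Conclusions

We have shown that the mean return probability of the critical two-input RBN is $N^{1/6+o(1)}h^{-1/2}$ from $h=N^{1/3}$ up to perturbations of macroscopic size. The exponents have a simple origin. A perturbation of $h$ nodes changes the loops longer than about $\sqrt{N/h}$. Loops of length $\lambda$ occur at rate $1/\lambda$, up to a cutoff of order $N^{1/3}$. The probability that there is no loop between these two lengths is of the order of their ratio, $N^{1/6}h^{-1/2}$.

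The plateau proposed in [2] therefore does not describe the ensemble average. That average keeps decreasing far beyond $h=N^{1/3}$, and at $h=N/2$ it is $N^{-1/3+o(1)}$. Critical networks without long loops are rare, but they are frequent enough to dominate it. They also account for the power-law decay of the moments of the basin weights suggested by the simulations in [7], and all these moments have the same exponent $1/3$.

Some questions remain open. We have not removed the factor $N^{o(1)}$ from the upper bound, and that bound does not cover the inversion of almost all nodes. For typical networks we have proved decay faster than any power. This is consistent with the stretched exponential suggested in [2], but does not establish it.
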